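# Picard iteration for equations with integrable drift driven by a fractional Brownian sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogso, Menoukeu-Pamen and Proske proved that an equation on the plane with drift in $L^\infty([0,T]^2;L^1(\mathbb R^d))$, driven by a fractional Brownian sheet with $H_1+H_2<\frac1{2(d+1)}$, has a unique strong solution, and that this solution is Malliavin differentiable. We give a short elementary proof. Viewed as an ordinary differential equation in one time variable, with values in a space of paths in the other, the equation has a locally Lipschitz right-hand side. Picard iteration gives existence. One application of Gronwall's lemma gives both uniqueness and the bound needed for Malliavin differentiability. The proof also yields path-by-path uniqueness and a larger range of Hurst indices.

## 1. Introduction

Let $Q=[0,T]^2$. Let $B$ be a continuous $d$-dimensional fractional Brownian sheet with Hurst indices $H_1,H_2\in(0,\frac12)$. Its coordinates are independent centred Gaussian fields with covariance $R_{H_1}(s,s')R_{H_2}(t,t')$, where
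$$R_H(s,s')=\tfrac12\big(s^{2H}+s'^{2H}-|s-s'|^{2H}\big).$$
Malliavin derivatives refer to the Brownian sheet $W$ in the usual Volterra representation of $B$. We use only the fact that the coordinates of $B_{s,t}$ are Wiener integrals with respect to $W$.

For $x\in\mathbb R^d$ and a Borel function $b:Q\times\mathbb R^d\to\mathbb R^d$, consider
$$X_{s,t}=x+\int_0^t\!\!\int_0^s b(r,u,X_{r,u})\,dr\,du+B_{s,t},\qquad (s,t)\in Q.\tag{1}$$
For a given realisation of $B$, a *solution* is a continuous function $X$ that satisfies (1), with $\int_Q|b(r,u,X_{r,u})|\,dr\,du<\infty$. A *strong solution* is a random field that is almost surely a solution and is adapted to the two-parameter filtration of $B$, augmented by the null sets.

### Known results

The best previous result for this problem is the main theorem of [BMP].

> **Theorem (Bogso, Menoukeu-Pamen, Proske).** If $b\in L^\infty(Q;L^1(\mathbb R^d;\mathbb R^d))$ and $H_1+H_2<\frac1{2(d+1)}$, then (1) has a unique strong solution. For $0<\epsilon\le r<s\le T$ and $\epsilon\le u<t\le T$, the variable $X_{s,t}$ is Malliavin differentiable in the direction of $W_{r,u}$.

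Their proof extends the method of [BNP]. It uses a Girsanov theorem for the sheet, sectorial local nondeterminism, an integration by parts formula, estimates for shuffled iterated integrals, a compactness criterion on Wiener space, and a dual Yamada–Watanabe argument. I know of no other proof.

Other results for the fractional sheet do not cover this theorem. The strong uniqueness results of [ENO] and [BOS] concern scalar, bounded, nondecreasing drifts. The papers [BHR] and [BHK] use multiparameter sewing lemmas to treat time-independent distributional drifts. There the equation is understood in the nonlinear Young sense, and uniqueness holds within a Hölder class. For equations with one time parameter, see [CG], [GG] and [BLM], which reach larger Hurst indices using Girsanov's theorem or stochastic sewing.

### What is new

The main contribution is the proof, which gives the following stronger statement.

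**Theorem 1.** *Let $b\in L^\infty(Q;L^1(\mathbb R^d;\mathbb R^d))$ be Borel, and suppose that*
$$\min(H_1,H_2)<\frac1{2d+3},\qquad \max(H_1,H_2)<\frac2{2d+3}.\tag{2}$$

*(a) Almost surely, for every $x$, equation (1) has exactly one solution. It is the uniform limit of the Picard iterates, and it is a strong solution.*

*(b) For all $x\in\mathbb R^d$, $(s,t)\in Q$ and $1<p<\infty$, the coordinates of $X_{s,t}$ belong to the Malliavin–Sobolev space $\mathbb D^{1,p}$.*

Condition (2) holds whenever $H_1+H_2<\frac2{2d+3}$, and $\frac1{2(d+1)}<\frac2{2d+3}$. The uniqueness in (a) does not require adaptedness, so it implies pathwise uniqueness. Part (b) needs no cutoff $\epsilon$. Thus Theorem 1 contains the theorem above. We do not claim that (2) is optimal. Section 6 also recovers the variant for bounded drifts stated in a remark of [BMP].

None of the tools listed above is used. Beyond basic analysis and probability, we need two textbook facts.

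**(F1)** [MVN] A $d$-dimensional fractional Brownian motion of index $H$ can be realised as
$$\beta_r=c_H\int_{-\infty}^r\big((r-u)^{H-1/2}-(-u)_+^{H-1/2}\big)\,d\widetilde W_u,$$
where $\widetilde W$ is a two-sided Brownian motion. Let $\mathcal G_v$ be generated by the increments of $\widetilde W$ before time $v$. Splitting the integral at $v$ gives, for some $c>0$,
$$\big|\mathbb E[e^{i\xi\cdot\beta_r}\mid\mathcal G_v]\big|=e^{-c|\xi|^2(r-v)^{2H}},\qquad 0\le v\le r.$$

**(F2)** [N, Lemmas 1.2.3 and 1.5.3] Let $1<p<\infty$. If $F_n\to F$ in $L^p$ and $(F_n)$ is bounded in $\mathbb D^{1,p}$, then $F\in\mathbb D^{1,p}$.

### Idea and credits

We use the noise only in its rougher direction, say $s$. For fixed $t$, the process $B_{\cdot,t}$ is a multiple of a fractional Brownian motion, and integration in $s$ smooths the drift. The variable $t$ is then left free for Picard iteration and Gronwall's lemma.

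The path-by-path viewpoint is due to Davie [D]. Controlling the drift by oscillatory integrals of the noise, at a cost of $3/2$ derivatives, comes from Catellier and Gubinelli [CG]. So does comparing an arbitrary solution with one good solution. Lemma 2 is a dyadic form of Young's argument [Y]. The moment recursion in Lemma 3 is in the style of Rio's inequalities [R]. The last step of the proof uses simple forms of the variation regularity of Cameron–Martin paths [FV] and of Rademacher's theorem on Wiener space [ES]. Everything we need from these ideas is proved below.

### Conventions

By symmetry, assume $H_1\le H_2$. Put $\rho=d+\frac32$. By (2), we can fix $\theta$ such that
$$\rho H_1<\theta<\tfrac12,\qquad\text{and we have}\qquad \rho H_2<1.\tag{3}$$

Let $\mathcal L$ be the space of Borel functions $f:Q\times\mathbb R^d\to\mathbb R$ with $\sup_{(r,t)\in Q}\int|f(r,t,y)|\,dy<\infty$. Setting $b=0$ on a null set of points of $Q$ does not change (1). We may therefore assume that $|b|$ and the coordinates $b_j$ belong to $\mathcal L$.

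We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Constants $C$ depend only on $d,T,H_1,H_2,\theta$ and $b$.

## 2. A dyadic inequality

For a scalar or vector function $g$ on $[0,T]$, let $V(g)$ be its total variation, and put
$$[g]=\sup_{0=s_0<\dots<s_m=T}\Big(\sum_i|g(s_{i+1})-g(s_i)|^2\Big)^{1/2},\qquad \|g\|=\sup|g|+[g].$$
We have $\|gg'\|\le\|g\|\|g'\|$, and $\|g\|\le2V(g)$ if $g(0)=0$. Both $V$ and $\|\cdot\|$ are lower semicontinuous under pointwise convergence. Minkowski's integral inequality holds for $\|\cdot\|$, since it holds for each partition.

For $h,z:[0,T]\to\mathbb R^d$ and $\xi\in\mathbb R^d$,
$$\|e^{i\xi\cdot z}-1\|\le|\xi|\,\|z\|,\qquad 
\|e^{i\xi\cdot h}\|\le1+\sqrt{2|\xi|V(h)}\le\sqrt{1+2|\xi|}\,\sqrt{1+V(h)}.\tag{4}$$
These follow from $|e^{i\alpha}-e^{i\alpha'}|\le|\alpha-\alpha'|$ and $|e^{i\alpha}-e^{i\alpha'}|^2\le2|\alpha-\alpha'|$, respectively.

Let $\mathcal D_n$ be the partition of $[0,T)$ into $2^n$ equal half-open intervals. For $\phi\in L^1([0,T];\mathbb C)$, define
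$$N(\phi)=\sum_{n\ge0}\Big(\sum_{I\in\mathcal D_n}\Big|\int_I\phi\Big|^2\Big)^{1/2}.$$

**Lemma 2.** *If $g:[0,T]\to\mathbb C$ is continuous, $\|g\|<\infty$ and $N(\phi)<\infty$, then*
$$\Big\|\int_0^{\,\cdot}g(r)\phi(r)\,dr\Big\|\le6\,N(\phi)\,\|g\|.$$

*Proof.* We first show that
$$\Big|\int_0^Tg\phi\Big|\le N(\phi)\|g\|,\tag{5}$$
allowing $g$ to have finitely many discontinuities. On each $I\in\mathcal D_n$, let $g_n$ equal the value of $g$ at the left endpoint of $I$. Put $g_{-1}=0$. Then $g_n\to g$ boundedly and almost everywhere.

The difference $g_n-g_{n-1}$ is a constant $c_I$ on each $I\in\mathcal D_n$. For $n=0$, this constant is $g(0)$. For $n\ge1$, it is zero if $I$ is the left half of its parent, and otherwise it is the increment of $g$ over that left half. Hence $\sum_{I\in\mathcal D_n}|c_I|^2\le\|g\|^2$ for every $n$. Since
$$\int_0^Tg\phi=\sum_{n\ge0}\sum_{I\in\mathcal D_n}c_I\int_I\phi,$$
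Cauchy–Schwarz gives (5).

Now take a partition $(s_i)$ and complex numbers $c_i$ with $\sum|c_i|^2\le1$. The step function $\psi=\sum_ic_i\mathbf 1_{[s_i,s_{i+1})}$ satisfies $\sup|\psi|\le1$. Also $[\psi]\le2$, because its nonzero increments along any partition are consecutive differences of a subsequence of $(c_0,\dots,c_{m-1},0)$. Applying (5) to $g\psi$ gives
$$\Big|\sum_ic_i\int_{s_i}^{s_{i+1}}g\phi\Big|\le3N(\phi)\|g\|.$$
By $\ell^2$ duality, $[\int_0^\cdot g\phi]\le3N(\phi)\|g\|$. The primitive vanishes at $0$, so its supremum obeys the same bound. ∎

## 3. The probabilistic estimate

For $f\in\mathcal L$, let $\hat f(r,t,\xi)=\int f(r,t,y)e^{-i\xi\cdot y}\,dy$, and define
$$\phi_{t,\xi}(r)=\hat f(r,t,\xi)\,e^{i\xi\cdot B_{r,t}},\qquad 
K_t(f)=\int_{\mathbb R^d}(1+2|\xi|)^{3/2}\,N(\phi_{t,\xi})\,d\xi .$$
The quantity $K_t(f)$ is jointly measurable in $(t,\omega)$. Put
$$m_t(f)=\Big(\int_0^T\|f(r,t,\cdot)\|_{L^1}^2\,dr\Big)^{1/2}.$$

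**Lemma 3.** *For $f\in\mathcal L$, $t\in(0,T]$ and every even integer $p\ge2$,*
$$\|K_t(f)\|_p\le C\,p^\theta\,t^{-\rho H_2}\,m_t(f).$$

*Proof.* Fix $t$ and $\xi$. Write $\phi=\phi_{t,\xi}$ and $a(r)=|\hat f(r,t,\xi)|$. Only the law of $B_{\cdot,t}$ matters, so we may take $B_{\cdot,t}=t^{H_2}\beta$, with $\beta$ as in (F1) and $H=H_1$. Then $\phi$ is $(\mathcal G_r)$-adapted, $|\phi|=a$, and for $v\le r$,
$$\big|\mathbb E[\phi(r)\mid\mathcal G_v]\big|=a(r)\kappa(r-v),\qquad \kappa(u)=\exp\big(-c\,t^{2H_2}|\xi|^2u^{2H_1}\big).$$
By scaling and the bound $\kappa\le1$,
$$\lambda:=\int_0^T\kappa(u)\,du\le C(1+t^{H_2}|\xi|)^{-1/H_1}.$$

Let $I=[\alpha,\alpha')\subset[0,T]$, and let $\chi$ be the real or imaginary part of $\phi$. For $s,v\in[\alpha,\alpha']$, put
$$S_s=\int_\alpha^s\chi(r)\,dr,\qquad w(v)=a(v)\int_v^{\alpha'}a(r)\kappa(r-v)\,dr .$$
The inequality $2a(v)a(r)\le a(v)^2+a(r)^2$ gives $\int_Iw\le\lambda\int_Ia^2$. Apply the fundamental theorem of calculus twice, and then condition on $\mathcal G_v$. Since $S_v^{p-2}\ge0$, we get
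$$\mathbb E S_s^p=p(p-1)\int_\alpha^s\!\!\int_v^s\mathbb E\big[S_v^{p-2}\chi(v)\chi(r)\big]\,dr\,dv
\le p(p-1)\int_\alpha^s\mathbb E\big[S_v^{p-2}\big]\,w(v)\,dv .$$
Iterating $p/2$ times,
$$\mathbb E S_{\alpha'}^p\le\frac{p!}{(p/2)!}\Big(\int_Iw\Big)^{p/2}\le\Big(p\lambda\int_Ia^2\Big)^{p/2}.$$
We also have $|\int_I\phi|^2\le|I|\int_Ia^2$ by Cauchy–Schwarz. Therefore
$$\Big\|\int_I\phi\Big\|_p^2\le\min(2p\lambda,|I|)\int_Ia^2\le(2p\lambda)^{2\theta}\,|I|^{1-2\theta}\int_Ia^2 .$$

Sum over $I\in\mathcal D_n$, using the triangle inequality in $L^{p/2}$. Then take square roots and sum over $n$. Since $\theta<\frac12$,
$$\|N(\phi_{t,\xi})\|_p\le C\,p^\theta\,(1+t^{H_2}|\xi|)^{-\theta/H_1}\Big(\int_0^T|\hat f(r,t,\xi)|^2\,dr\Big)^{1/2}.\tag{6}$$
The last factor is at most $m_t(f)$. Finally, rescaling $\xi$ by $t^{H_2}$ gives
$$\int_{\mathbb R^d}\frac{(1+2|\xi|)^{3/2}}{(1+t^{H_2}|\xi|)^{\theta/H_1}}\,d\xi\le C\,t^{-\rho H_2}\int_{\mathbb R^d}(1+|\xi|)^{3/2-\theta/H_1}\,d\xi .$$
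The last integral is finite because $\theta/H_1>\rho=d+\frac32$. Minkowski's inequality finishes the proof. ∎

## 4. The integrated drift is locally Lipschitz

Let $E$ be the space of continuous $h:[0,T]\to\mathbb R^d$ with $\|h\|<\infty$. We show that Fourier inversion is valid along all the paths $B_{\cdot,t}+h$ at once.

**Lemma 4.** *Let $f\in\mathcal L$. For almost every $(t,\omega)$, the following holds for all $h\in E$ and $s\in[0,T]$:*
$$\int_0^sf\big(r,t,B_{r,t}+h(r)\big)\,dr=\frac1{(2\pi)^d}\int_{\mathbb R^d}\Big(\int_0^se^{i\xi\cdot h(r)}\phi_{t,\xi}(r)\,dr\Big)d\xi .\tag{7}$$
*The integral on the left and the outer integral on the right converge absolutely.*

*Proof.* By Lemma 3, $K_t(f)<\infty$ for almost every $(t,\omega)$. Use Lemma 2, the bound $\|e^{i\xi\cdot h}\|\le1+|\xi|\|h\|$, and $6\le(2\pi)^d$. They show that the outer integral on the right converges absolutely, and that the modulus of the right side is at most
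$$K_t(f)\,(1+\|h\|).\tag{8}$$

Call $f\in\mathcal L$ *good* if the lemma holds for it. Good functions form a vector space. Restrictions of functions in $C_c^\infty(\mathbb R^{2+d})$ are good, by Fourier inversion and Fubini's theorem.

Suppose that the $f_n$ are good and $0\le f_n\uparrow f\in\mathcal L$ at every point. We claim that $f$ is good. By Lemma 3, (3) and dominated convergence,
$$\mathbb E\int_0^TK_t(f-f_n)\,dt\le C\int_0^Tt^{-\rho H_2}\,m_t(f-f_n)\,dt\longrightarrow0 .$$
Along a subsequence, $K_t(f-f_n)\to0$ for almost every $(t,\omega)$. Fix such a pair, outside the exceptional sets of all the $f_n$ and with $K_t(f)<\infty$. For every $h$ and $s$, the right side of (7) for $f_n$ converges to that for $f$, by (8) applied to $f-f_n$. The left side does so by monotone convergence. Hence (7) holds for $f$, with both sides finite. This proves the claim.

It follows that indicators of bounded, relatively open subsets of $Q\times\mathbb R^d$ are good. Dynkin's $\pi$–$\lambda$ theorem, applied in each set $Q\times\{|y|<R\}$, extends this to all bounded Borel sets. Every nonnegative $f\in\mathcal L$ is an increasing limit of nonnegative simple functions with bounded support, so it is good. Finally, write $f=f^+-f^-$. ∎

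Now define
$$A_t(h)(s)=\int_0^sb\big(r,t,B_{r,t}+h(r)\big)\,dr,\qquad 
\Lambda_t=K_t(|b|)+\sum_{j=1}^dK_t(b_j),\qquad \Lambda=\int_0^T\Lambda_t\,dt .$$

**Proposition 5.** *We have $\mathbb E e^{\mu\Lambda^2}<\infty$ for every $\mu>0$. There is an event $\Omega_0$ of probability one on which $\Lambda<\infty$ and, for almost every $t$, the following hold for all $h,z\in E$ with $V(h)<\infty$:*
$$\int_0^T\big|b\big(r,t,B_{r,t}+h(r)\big)\big|\,dr\le\Lambda_t\sqrt{1+V(h)},\tag{9}$$
$$\|A_t(h+z)-A_t(h)\|\le\Lambda_t\sqrt{1+V(h)}\;\|z\|.\tag{10}$$

*Proof.* Lemma 3 and $\rho H_2<1$ give $\|\Lambda\|_p\le Cp^\theta$ for even $p$. Since $2\theta<1$,
$$\mathbb Ee^{\mu\Lambda^2}\le1+\sum_{n\ge1}\frac{(\mu C^2)^n(2n)^{2\theta n}}{n!}<\infty .$$
By Fubini's theorem, almost surely the conclusion of Lemma 4 holds for $|b|,b_1,\dots,b_d$ and almost every $t$.

For (9), apply (7) to $f=|b|$, and use Lemma 2 and (4). For (10), apply (7) to $f=b_j$, with $h+z$ and with $h$, and subtract. By (4),
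$$\|e^{i\xi\cdot(h+z)}-e^{i\xi\cdot h}\|\le\|e^{i\xi\cdot h}\|\,\|e^{i\xi\cdot z}-1\|\le(1+2|\xi|)^{3/2}\sqrt{1+V(h)}\,\|z\|.$$
Now use Lemma 2, integrate in $\xi$, and sum over $j$. ∎

The bound (9) is sublinear in $V(h)$, which will keep the Picard iterates bounded. The constant in (10) depends on only one of the two paths, so a competing solution needs no quantitative estimate.

## 5. Proof of Theorem 1

For a function $Y$ on $Q$, write $Y_t$ for the path $s\mapsto Y_{s,t}$. If $Y$ is continuous, then $t\mapsto\|Y_t\|$ is lower semicontinuous, hence measurable. Put
$$L=\Lambda(1+\Lambda),\qquad\text{so that}\qquad\sqrt{1+L}\le1+\Lambda .$$
By Proposition 5, $e^L$ has moments of all orders.

### Step 1. Existence

Fix $\omega\in\Omega_0$ and $x\in\mathbb R^d$. The Picard iterates are $B+Y^n$, where
$$Y^0=x,\qquad Y^{n+1}_t=x+\int_0^tA_u(Y^n_u)\,du .$$
We claim that each $Y^n$ is continuous on $Q$ and satisfies $\sup_tV(Y^n_t)\le L$. This is clear for $n=0$. If it holds for $n$, then (9) gives
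$$\int_Q\big|b(r,u,B_{r,u}+Y^n_{r,u})\big|\,dr\,du\le\Lambda(1+\Lambda)=L,$$
which implies the claim for $n+1$.

In particular, $\|Y^1_t-Y^0_t\|\le2L$. For $n\ge1$, (10) gives
$$\|Y_t^{n+1}-Y_t^n\|\le(1+\Lambda)\int_0^t\Lambda_u\,\|Y^n_u-Y_u^{n-1}\|\,du .$$
Iterating, $\sup_t\|Y_t^{n+1}-Y_t^n\|\le2L^{n+1}/n!$. So there is a continuous function $Y$ with
$$\sup_t\|Y_t-Y^n_t\|\to0,\qquad \sup_tV(Y_t)\le L.$$

Put $X=B+Y$. By (9), $\int_Q|b(r,u,X_{r,u})|\,dr\,du\le L$. By (10), we may pass to the limit in the recursion. Thus $X$ solves (1).

Off $\Omega_0$, set $Y^n=Y=x$. A continuous adapted field is progressively measurable. So induction and Fubini's theorem show that each $Y^n$ is adapted to the augmented filtration of $B$. Hence $X$ is a strong solution.

### Step 2. Stability and uniqueness

Fix $\omega\in\Omega_0$. Let $k:Q\to\mathbb R^d$ be continuous, with $M=\sup_t\|k_t\|<\infty$. Let $X'$ be any solution of (1) with $B+k$ in place of $B$, and put $Z=X'-X$.

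Both drifts are integrable over $Q$, so $\sup_tV(Z_t-k_t)<\infty$. Since $Z_t-k_t$ vanishes at $s=0$, it follows that $\sup_t\|Z_t\|<\infty$. Moreover,
$$Z_t=k_t+\int_0^t\big(A_u(Y_u+Z_u)-A_u(Y_u)\big)\,du .$$
By (10),
$$\|Z_t\|\le M+(1+\Lambda)\int_0^t\Lambda_u\|Z_u\|\,du.$$
Gronwall's lemma yields
$$\sup_Q|X'-X|\le e^L\,\sup_t\|k_t\| .\tag{11}$$
Taking $k=0$ proves uniqueness and completes the proof of (a).

### Step 3. Malliavin differentiability

Let $(e_i)$ be an orthonormal basis of $L^2(Q;\mathbb R^d)$. The variables $\zeta_i=\int_Qe_i\cdot dW$ are independent standard Gaussians. For each $(s,t)$, we have $B_{s,t}=\sum_i\zeta_i\,\mathbb E[B_{s,t}\zeta_i]$ almost surely. We may therefore regard $B$, $X$ and $L$ as Borel functions of $\zeta=(\zeta_i)$.

Let $\eta\in\mathbb R^n$, extended by zeros to a sequence. The laws of $\zeta+\eta$ and $\zeta$ are equivalent. Hence, by the series above and continuity, almost surely
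$$B(\zeta+\eta)=B(\zeta)+k,\qquad k_{s,t}=\mathbb E\big[(\eta\cdot\zeta)\,B_{s,t}\big],$$
and $X(\zeta+\eta)$ solves (1) with noise $B(\zeta)+k$. We claim that
$$\sup_t\|k_t\|\le C|\eta|.\tag{12}$$

To see this, fix $t$, a partition of $[0,T]$, and one coordinate of $B_{\cdot,t}$. Let $\Delta_i$ be the increments of that coordinate, and put $\Gamma_{ij}=\mathbb E\Delta_i\Delta_j$. Since $u\mapsto u^{2H_1}$ is concave, $\Gamma_{ij}\le0$ for $i\ne j$. Since $s\mapsto R_{H_1}(s,T)$ is increasing on $[0,T]$, $\sum_j\Gamma_{ij}\ge0$. Therefore
$$\sum_j|\Gamma_{ij}|\le2\Gamma_{ii}\le C,\qquad\text{and so}\qquad \mathbb E\Big(\sum_ic_i\Delta_i\Big)^2\le C\sum_ic_i^2$$
for all real $c_i$. The corresponding increments of $k_t$ are $\delta_i=\mathbb E[(\eta\cdot\zeta)\Delta_i]$. By Cauchy–Schwarz, $\sum c_i\delta_i\le C|\eta|(\sum c_i^2)^{1/2}$. Taking $c_i=\delta_i$ and recalling that $k_{0,t}=0$ proves (12).

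Let $F$ be a coordinate of $X_{s,t}$. Then $|F|\le|x|+|B_{s,t}|+L$, so $F\in L^p$. By (11) and (12), for every $n$ and every $\eta\in\mathbb R^n$,
$$|F(\zeta+\eta)-F(\zeta)|\le|\eta|\,G(\zeta)\quad\text{a.s.},\qquad\text{where } G=Ce^L\in L^p .\tag{13}$$

Let $F_n=f_n(\zeta_1,\dots,\zeta_n)$ and $G_n=g_n(\zeta_1,\dots,\zeta_n)$ be the conditional expectations of $F$ and $G$ given $\zeta_1,\dots,\zeta_n$. Integrating (13) over the other coordinates gives, for each $\eta\in\mathbb R^n$,
$$|f_n(y+\eta)-f_n(y)|\le|\eta|\,g_n(y)\qquad\text{for a.e. }y\in\mathbb R^n .$$
Replace $\eta$ by $\varepsilon\eta$, integrate the difference quotient against $\varphi\in C_c^\infty(\mathbb R^n)$, and let $\varepsilon\to0$. We obtain
$$\Big|\int f_n\,\partial_\eta\varphi\,dy\Big|\le|\eta|\int g_n|\varphi|\,dy.$$
So the distributional derivative $\partial_\eta f_n$ is a function bounded in modulus by $|\eta|g_n$. Using a countable dense set of $\eta$, we get $|\nabla f_n|\le g_n$ almost everywhere.

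Cutting off and mollifying $f_n$ now shows that $F_n\in\mathbb D^{1,p}$, with $DF_n=\sum_{i\le n}\partial_if_n(\zeta_1,\dots,\zeta_n)\,e_i$. Thus
$$\mathbb E\|DF_n\|_{L^2(Q;\mathbb R^d)}^p\le\mathbb EG_n^p\le\mathbb EG^p .$$
By martingale convergence, $F_n\to F$ in $L^p$. Fact (F2) gives $F\in\mathbb D^{1,p}$, which proves (b). ∎

## 6. Bounded drifts

A remark in [BMP] states that the condition $\max(H_1,H_2)<\frac1{2(d+1)}$ suffices when $b$ is also bounded. This follows by changing one step of our proof.

**Corollary 6.** *If $b\in L^\infty(Q;L^1\cap L^2)$, then Theorem 1 holds with (2) replaced by*
$$\min(H_1,H_2)<\frac1{d+3},\qquad\max(H_1,H_2)<\frac2{d+3}.$$

*Proof.* Take $\rho=(d+3)/2$ and choose $\theta$ as in (3). In the definition of $\mathcal L$, also require $\sup_{r,t}\|f(r,t,\cdot)\|_{L^2}<\infty$. In the definition of $m_t(f)$, replace $L^1$ by $L^2$.

Estimate (6) is unchanged. Cauchy–Schwarz in $\xi$ and Plancherel's theorem give
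$$\|K_t(f)\|_p\le Cp^\theta\,m_t(f)\Big(\int_{\mathbb R^d}\frac{(1+2|\xi|)^3}{(1+t^{H_2}|\xi|)^{2\theta/H_1}}\,d\xi\Big)^{1/2}\le Cp^\theta\,t^{-\rho H_2}\,m_t(f),$$
because $2\theta/H_1>d+3$. So Lemma 3 holds, and Sections 4 and 5 apply verbatim. ∎

Since $L^1\cap L^\infty\subset L^2$ and $d+3\le2(d+1)$, the corollary contains that remark.
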